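\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Site percolation on the cubic lattice percolates at density $0.45$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campanino and Russo proved in 1985 that the critical probability of site percolation on $\Z^3$ is strictly below $1/2$. Simulations put it near $0.3116$, but $0.5$ is still the value listed in tables of rigorous upper bounds. In this paper, we prove that site percolation on $\Z^3$ has an infinite cluster at density $0.45$. The proof needs no computer.
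\end{abstract}

\section{The model and the result}\label{sec:model}

\noindent
Let $d\geq2$, and let $e_1,\cdots,e_d$ be the coordinate vectors of $\Z^d$. In Bernoulli site percolation with density $p\in[0,1]$, the sites of $\Z^d$ are independently open with probability $p$ and closed otherwise. Write $\theta(p,d)$ for the probability that the origin lies on an infinite self-avoiding nearest-neighbor path of open sites, and set
\[
 p_c(d)=\inf\{p:\ \theta(p,d)>0\}.
\]

Campanino and Russo (1985) \cite{CR} proved that $p_c(3)<1/2$. Thus in three dimensions, unlike in the plane, infinite open and closed clusters can coexist. The weak inequality $p_c(3)\le 1/2$ holds because $\Z^3$ covers the triangular lattice, whose critical probability is $1/2$ (Kesten (1982) \cite{Ke}). Benjamini and Schramm (1996) \cite[Theorem 1]{BS} gave this comparison for general quotient graphs, and Martineau and Severo (2019) \cite{MS} gave general conditions under which it is strict.

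The true value is much smaller: the simulations of Wang, Zhou, Zhang, Garoni and Deng (2013) \cite{Wa} give $p_c(3)\approx0.3116$. It has been an open problem to prove a bound appreciably below $1/2$. Grimmett (2016) \cite[Section 6]{Gr} remarked that the Campanino--Russo theorem may still be the best rigorous upper bound, and the table of Gomes, Pereira and Sanchis \cite[Table 1]{GPS} lists $0.5000$ for $d=3$. The recent second moment bounds of Jiang and Lang (2026) \cite{JL} require $d\geq4$. The bounds of Ball (2013) \cite{Ba} are confidence intervals obtained by simulation. Our result is the following.

\begin{theorem}\label{thm:main}
For site percolation on $\Z^3$,
\[
 \theta(9/20,3)>0.
\]
In particular, $p_c(3)\leq0.45$.
\end{theorem}

Consequently, for every $d\geq3$ and every $p\in[0.45,0.55]$, almost surely $\Z^d$ contains both an infinite open cluster and an infinite closed cluster. The theorem also improves the bound $p_c(4)\leq0.4344$ of \cite{GPS}. It is shown there that $\theta(p,d+1)>0$ whenever $p>p_c(d)\,[\,p+(1-p)^{2d/(2d-1)}\,]$, and with Theorem \ref{thm:main} this gives $p_c(4)\leq0.423$. Our method does not reach the expected inequality $p_c(3)<1/3$.

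\medskip
Several ingredients come from earlier work. The comparison with a planar lattice of threshold $1/2$ goes back to \cite{CR}; for the projection used here, see \cite{BS,GPS}. That a cycle of the quotient which lifts to a non-closed path provides a second chance is the idea behind \cite{MS}. Step-by-step comparison of a growth process with Bernoulli percolation is as in Grimmett and Marstrand (1990) \cite{GM}, and van den Berg and Ermakov (1996) \cite{BE} used comparisons of growth processes to obtain an explicit planar bound. We visit the planar vertices in the order of the usual percolation interface (see Schramm (2000) \cite{Sc}). Our contribution is a way of accounting for the second chances under which \emph{every} step of the planar exploration succeeds with conditional probability above $1/2$. The three standard results that the proof quotes are stated in Appendix \ref{app}.

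The proof runs as follows. To enter a fiber of the projection, we first test the site adjacent to our present position. If it is closed, we try a short detour around a triangle, which ends at a different site of the same fiber. A detour may borrow a site from the next fiber to be explored. When the detour fails we learn only that it has failed, so the borrowed site remains usable, with a slightly smaller probability of being open. This loss is made good at fibers that can be entered from two adjacent open sites. The planar order ensures that a candidate for such a fiber comes up at least once in four steps. We keep the information on which pairs of sites are really adjacent out of the planar history, so that we may average over it.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Fibers over the triangular lattice}\label{sec:fiber}

Put $\one=(1,1,1)$ and list the unit vectors of $\Z^3$, with indices modulo $6$, as
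\[
 v_0=e_1,\quad v_1=-e_2,\quad v_2=e_3,\quad v_{j+3}=-v_j .
\]
Then
\begin{equation}\label{eq:twist}
 v_{j-1}+v_{j+1}=v_j-(-1)^j\one .
\end{equation}
Let $\pi$ be the projection of $\Z^3$ onto $\T=\Z^3/\Z\one$. By \eqref{eq:twist}, $\T$ is the triangular lattice, and we draw $\pi(v_j)$ as the unit vector at an angle of $60j$ degrees. Points of $\Z^3$ are called \emph{sites}, and points of $\T$ are called \emph{vertices}. A site $y$ lies \emph{over} the vertex $\pi(y)$. If $t$ is a neighbor of $\pi(y)$, then exactly one neighbor of $y$ lies over $t$. Denote it by $y[t]$.

\begin{lemma}[Detours end at new sites]\label{lem:lifts}
\textup{(i)} If $\pi(y),u,t$ form a triangle, then $y[u][t]\neq y[t]$.

\textup{(ii)} Let $y',y$ be adjacent sites over $w',w$, and let $t,u,w'$ be consecutive neighbors of $w$ in counterclockwise order. Then the seven sites
\[
 y,\quad y[t],\quad y[u],\quad y[u][t],\quad y'[u],\quad y'[u][w],\quad y'[u][w][t]
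\]
are distinct.
\end{lemma}

\begin{proof}
Part (i) holds because $\Z^3$ has no triangle. For (ii), write $y=y'+v_j$ and $z=(-1)^j\one$. Then $y[t]=y+v_{j+1}$ and $y[u]=y+v_{j+2}$, and \eqref{eq:twist} gives
\[
 y[u][t]=y[t]+z,\quad y'[u]=y[u]-z,\quad y'[u][w]=y-z,\quad y'[u][w][t]=y[t]-z .\qedhere
\]
\end{proof}

\subsection{Exploring a half-plane}\label{sec:planar}

This subsection concerns $\T$ only. Write $(m,l)$ for the vertex $m\pi(v_0)+l\pi(v_1)$, and let $\HH=\{(m,l):\ l\geq1\}$. Call $F\subseteq\HH$ a \emph{region} if $\HH\setminus F$ is finite and both $F$ and $\T\setminus F$ are connected. A \emph{contact} of $F$ is a pair $(w,t)$ of adjacent vertices with $w\notin F$ and $t\in F$.

The contacts are dual to the edges of the boundary of $F$ in the hexagonal lattice. Since $F$ and its complement are infinite and connected, this boundary contains no cycle and is a single doubly infinite simple path. Following it from right to left orders the contacts. If $s$ is the neighbor of $w$ that comes counterclockwise after $t$, then
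\begin{equation}\label{eq:next}
 \text{the contact after $(w,t)$ is}\quad
 \begin{cases}(w,s),&s\in F,\\ (s,t),&s\notin F.\end{cases}
\end{equation}
Suppose $t\in F$ occurs in some contact. To \emph{delete} $t$ is to replace $F$ by the infinite component $F'$ of $F\setminus\{t\}$.

\begin{lemma}[Deleting a vertex]\label{lem:delete}
The set $F'$ is a region. Its list of contacts arises from that of $F$ as follows: the stretch from the first to the last contact of the form $(\cdot,t)$, both included, is replaced by a nonempty block of contacts of the form $(t,\cdot)$.
\end{lemma}

\begin{proof}
Every finite component of $F\setminus\{t\}$ has a neighbor outside $F$, since $\T\setminus\{t\}$ is connected. Hence $\T\setminus(F'\cup\{t\})$ is connected, and $F'$ is a region. By planarity, the two disjoint connected sets $F'$ and $\T\setminus(F'\cup\{t\})$ cannot interlace around $t$. So the neighbors of $t$ in $F'$ form an arc, and the new contacts $(t,\cdot)$ are consecutive.

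The second entries of the contacts before the stretch form an infinite connected subset of $F\setminus\{t\}$, so these contacts survive. The same holds after the stretch. By \eqref{eq:next}, the contact just before the stretch is now followed by a contact $(t,\cdot)$, and the contact just after the stretch is now preceded by one.
\end{proof}

We now describe an exploration in which vertices are accepted or rejected. A vertex is \emph{dead} if it has been rejected or equals $(m,0)$ with $m\geq1$. A \emph{state} consists of a region $F$ and a self-avoiding path $\gamma=(w_j)_{j\leq n}$ outside $F$, with no dead vertex, such that the list of contacts has the following form.
\begin{itemize}
\item First come contacts whose first entry is dead.
\item Then come a nonempty block of contacts $(w_n,\cdot)$, a nonempty block of contacts $(w_{n-1},\cdot)$, and so on.
\item The block of $w_n$ has size $r\leq4$, and each later block has size at most $3$.
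\end{itemize}
Call $r$ the \emph{rank}. The initial state is $F=\HH$, $n=0$ and $w_j=(j,0)$, and it has rank $2$.

Let $(w_n,t)$ be the first contact in the block of $w_n$. Call $t$ the \emph{current vertex}, and put
\[
 i=\min\{j:\ w_j\text{ is adjacent to }t\}.
\]
By \eqref{eq:next}, whenever the first entry changes from one contact to the next, the second entry does not. Therefore $t$ is adjacent to a dead vertex. Also, if $r=1$ then $t$ is adjacent to $w_{n-1}$, so that $i<n$. The last contact of the form $(\cdot,t)$ is $(w_i,t)$, and it is followed by a contact $(w_i,s)$ with $s$ adjacent to $t$. There are three possible moves.

\smallskip
\emph{Rejection.} Reject $t$, delete it, and replace $\gamma$ by $(w_j)_{j\leq i}$. The new current vertex is $s$. The new rank is $r-1$ if $i=n$, and is at most $2$ if $i<n$.

\smallskip
\emph{Single acceptance.} Accept $t$, delete it, and replace $\gamma$ by $(\cdots,w_i,t)$. The new rank is at most $4$, because $t$ is adjacent to $w_n$ and to a dead vertex. It is at most $3$ if $i<n$.

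\smallskip
\emph{Double acceptance}, allowed only if $r=2$ and $i=n$. Let $(w_n,u)$ be the second contact of $w_n$, and let $i'\leq n-1$ be the least index with $w_{i'}$ adjacent to $u$. Accept $t$ and $u$, delete $t$, and then delete $u$. The new path is $(\cdots,w_{i'},u)$ if $u$ is adjacent to a dead vertex, and $(\cdots,w_{i'},u,t)$ otherwise. The new blocks have size at most $3$, since $u$ is adjacent to $w_{n-1},w_n,t$, while $t$ is adjacent to $w_n$, $u$ and a dead vertex.

\smallskip
By Lemma \ref{lem:delete}, each move produces a state. In particular the exploration never stops.

\begin{lemma}[Planar criterion]\label{lem:criterion}
Suppose the moves are random and that, for some $\rho<1/2$, each move is a rejection with conditional probability at most $\rho$ given the earlier moves. Then with positive probability infinitely many vertices are accepted, and no current vertex is ever within graph distance two of $\{(m,0):\ m\leq-3\}$.
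\end{lemma}

\begin{proof}
The first property holds almost surely. For the second, note that no vertex is current twice. So the sequence of moves can be realized with independent uniform variables $(U_t)_{t\in\HH}$ on $[0,1]$: reject the current vertex $t$ exactly when $U_t$ is at most the conditional probability of rejection, and otherwise choose between the other two moves with additional randomness. Call $t$ good if $U_t>\rho$. Good vertices are never rejected.

By Theorem \ref{thm:halfplane}, with positive probability there is an infinite self-avoiding good path $P$ that begins with $(0,1),(0,2)$ and afterwards stays in $\{l\geq3\}$. In the half-plane $\{l\geq0\}$, the set $P\cup\{(0,0)\}$ separates $\{(m,0):m\geq1\}$ from
\[
 L=\{(m,l):\ m\leq-1,\ 0\leq l\leq2\}.
\]
Every current vertex is adjacent to a dead vertex. By induction, it is joined to $\{(m,0):m\geq1\}$ by a path in $\{l\geq0\}$ whose other vertices are dead. Hence no current vertex lies in $L$, which proves the claim.
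\end{proof}

\subsection{Lifting the exploration}\label{sec:lift}

From now on
\[
 p=0.45,\qquad q=1-p=0.55 .
\]
Say that a state is \emph{full} if $w_n$ was added to $\gamma$ with rank $4$ and all moves since then have been rejections with $i=n$. A state that is not full has rank at most $3$. Each state has a \emph{type}, and three numbers $a,\delta_0,\delta_1$ attached to it:
\begin{equation}\label{eq:table}
\begin{array}{clccc}
\toprule
\text{type}&\text{states}&a&\delta_0&\delta_1\\
\midrule
\mathrm A&\text{full, }r=4;\ \text{ or not full, }r=3&q&0.092&0.092\\[2pt]
\mathrm B&\text{full, }r=3;\ \text{ or not full, }r=2&q/0.908&0.176&0.176\\[2pt]
\mathrm C&\text{full, }r=2&q/0.824&p^2&1-(1-p^2)(1-p^3)\\[2pt]
\mathrm D&\text{not full, }r=1&q/0.824&0.092&p\\[2pt]
\mathrm E&\text{full, }r=1&q/(1-p^2)&0.092&1-q/(1-p^3)\\
\bottomrule
\end{array}
\end{equation}
Here $a$ will be the probability that the direct attempt fails, and $\delta_0$ or $\delta_1$ the probability that the detour succeeds. In every row,
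\begin{equation}\label{eq:rows}
 \delta_0\leq p^2,\qquad \delta_0\leq\delta_1\leq p,\qquad a(1+\delta_1)<1 ;
\end{equation}
the largest value of $a(1+\delta_1)$ is $0.967\ldots$, in row D. A rejection changes the type as follows:
\begin{equation}\label{eq:succession}
\begin{aligned}
 &\text{if }i=n:&&\mathrm A\to\mathrm B,\qquad \mathrm B\to\mathrm C\text{ or }\mathrm D,\qquad \mathrm C\to\mathrm E;\\
 &\text{if }i<n:&&\text{the new type is B or D.}
\end{aligned}
\end{equation}

We choose the moves by asking questions about a site percolation configuration on $\Z^3$ of density $p$ and about independent coins. When we ask whether an event occurs, we learn only the answer. We also allow ourselves to \emph{thin} a site, that is, to close it according to an independent coin that is not revealed. Below, ``open'' refers to the thinned configuration. A site found open at any time is open in the original configuration.

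Call the sites $je_1$, $j\leq0$, \emph{initial}. They lie over the initial path. A site is \emph{reached} if it is initial, or if it has been found to be open and adjacent to a reached site. Let $\cF$ be the $\sigma$-algebra generated by the moves made so far. It determines the state and its type. Let $\cG\supseteq\cF$ be generated by everything revealed or recorded so far. We maintain three properties.

\begin{enumerate}
\item[(I1)] Over each vertex $w$ of $\gamma$, a reached site $x_w$ is recorded. Some edges of $\gamma$ are \emph{marked}. For each marked edge, a pair of adjacent reached sites over its endpoints is recorded. If the state is full and the last edge $w_{n-1}w_n$ is marked, then its pair is $(x_{w_{n-1}},x_{w_n})$.

\item[(I2)] Given $\cF$, the edges of $\gamma$ are marked independently. Each is marked with probability $p$, except the last edge of a full state. That edge is marked with probability $3/4$ in types A, B, C, and in type E with probability
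\[
 \mu=\frac{\frac34(1-p^3)}{1-\frac34p^3}.
\]

\item[(I3)] Given $\cG$, the sites over $F$ are open independently, each with probability $p$, with two exceptions:
\begin{itemize}
\item the site $x_{w_n}[t]$ is closed with probability $a$;
\item in type E with the last edge marked, $x_{w_{n-1}}[t]$ is open with probability $\delta_1$.
\end{itemize}
In a full state of type A, B or C with the last edge marked, this independent family also includes all sites over $w_n$ other than $x_{w_n}$, each open with probability $p$.
\end{enumerate}

The two exceptional sites in (I3) are distinct, by (I1) and Lemma \ref{lem:lifts}(i). The recorded sites and the marks are $\cG$-measurable, but they are not part of $\cF$.

\begin{lemma}[One step of the coupling]\label{lem:step}
Assume \textup{(I1)--(I3)}, and let $\lambda$ be the conditional probability given $\cF$ that the last edge is marked. The next move can be chosen so that \textup{(I1)--(I3)} hold again, a site over each accepted vertex is reached, and
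\begin{equation}\label{eq:reject}
 \PP(\text{rejection}\mid\cF)=a\,\bigl[1-(1-\lambda)\delta_0-\lambda\delta_1\bigr].
\end{equation}
New sites are reached only by paths that start at recorded sites over vertices within distance two of $t$.
\end{lemma}

\begin{proof}
In Steps 1--3, probabilities are conditional on $\cG$. Let $\delta=\delta_1$ if the last edge is marked, and $\delta=\delta_0$ otherwise. Put
\[
 h=x_{w_n}[t],\qquad g=x_{w_i}[t].
\]
Thus $g=h$ when $i=n$. When $i<n$ these sites may or may not coincide, and $\cG$ tells us which.

\medskip
\noindent\emph{Step 1: the detour.} We define an event $\Delta$ of probability exactly $\delta$, independent of the state of $h$, on which an open path leads from a recorded site to a site over $t$.

(a) Suppose $g\neq h$. By (I3) and \eqref{eq:rows}, $g$ is open with probability at least $\delta$. Let $\Delta$ be the event that $g$ is open and a coin of suitable bias shows heads.

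(b) Suppose $g=h$, $r=1$, and the last edge is marked. Let $(y',y)$ be its pair. By Lemma \ref{lem:lifts}(i), $y'[t]\neq y[t]$, so one of these sites differs from $h$. Let $\Delta$ be the event that this site is open. By (I3), its probability is $\delta_1$ in both types D and E.

(c) Suppose $g=h$ and we are not in case (b). If $r\geq2$, let $(v,u)$ be the second contact in the block of $w_n$. If $r=1$, let $(v,u)$ be the contact $(w_i,s)$ that follows $(w_i,t)$. In both situations $v,u,t$ form a triangle and $x_v[t]=h$. Put $y=x_v[u]$. Then $y[t]\neq h$ by Lemma \ref{lem:lifts}(i). Define
\[
 \Delta'=\{y\text{ and }y[t]\text{ are open, and a coin of bias }\delta_0/p^2\text{ shows heads}\},
\]
an event of probability $\delta_0$. Take $\Delta=\Delta'$, unless the type is C and the last edge is marked. In that case put $b=x_{w_{n-1}}[u]$ and take
\[
 \Delta=\Delta'\cup\Delta'',\qquad \Delta''=\{b,\ b[w_n]\text{ and }b[w_n][t]\text{ are open}\}.
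\]
By (I1), Lemma \ref{lem:lifts}(ii) and (I3), the events $\Delta'$, $\Delta''$ and $\{h\text{ is open}\}$ are independent, and $\Delta''$ has probability $p^3$. So $\Delta$ has probability $\delta_1$.

\medskip
\noindent\emph{Step 2: the move.} Ask whether $h$ is open. If so, make a single acceptance. If not, ask whether $\Delta$ occurs.
\begin{itemize}
\item If $\Delta$ fails, make a rejection and ask nothing else.
\item If $\Delta$ occurs, the type is C and $i=n$, make a double acceptance.
\item If $\Delta$ occurs in any other situation, make a single acceptance.
\end{itemize}
When $\Delta=\Delta'\cup\Delta''$ is found to occur, also ask whether $\Delta'$ occurs, so that an open path is identified. In a double acceptance this path passes over both $u$ and $t$.

The rejection probability is $a(1-\delta)$. Averaging over the last mark gives \eqref{eq:reject}. Moreover, the law of the move given $\cG$ depends only on the state, its type and the last mark.

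\medskip
\noindent\emph{Step 3: new records and marks.} Consider first a single acceptance, whose new edge is $w_it$. Ask whether $g$ is open, if this is not yet known. We claim that
\begin{equation}\label{eq:link}
 \PP(g\text{ is open}\mid\text{single acceptance})\geq
 \begin{cases}3/4,&\text{if the new rank is }4,\\ p,&\text{otherwise.}\end{cases}
\end{equation}
If $g=h$, the left side is at least $(1-a)/(1-a+a\delta)$, which exceeds $1/2$ by \eqref{eq:rows}. If $g\neq h$, it equals
\[
 \frac{(1-a)\,\PP(g\text{ is open})+a\delta}{1-a+a\delta}.
\]
This is at least $p$ when $g$ is open with probability $p$. Otherwise $g$ is the second exceptional site of (I3), and the ratio is $\delta_1/(1-a+a\delta_1)>0.67$, by row E. Finally, new rank $4$ forces $i=n$, so $g=h$ and the type is A, B or C. The left side of \eqref{eq:link} is then $0.89\ldots$, $0.78\ldots$ or $1$, respectively. This proves the claim.

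Set $x_t=g$ if $g$ is open, and otherwise let $x_t$ be any reached site over $t$. Mark $w_it$ only if $g$ is open, with pair $(x_{w_i},g)$. Use a coin to make the probability of a mark, given $\cG$ and the move, exactly the right side of \eqref{eq:link}.

Now consider a double acceptance. Let $x_u$ and $x_t$ be reached sites over $u$ and $t$, and ask whether $g'=x_{w_{i'}}[u]$ is open. Let $I$ be the indicator of $\Delta'$, and let $J$ be the indicator that $g'$ is open. If $I=1$, then $(y,y[t])$ is an adjacent reached pair over $ut$. If $J=1$, then $(x_{w_{i'}},g')$ is such a pair over $w_{i'}u$. Conditionally on the move,
\[
 \PP(I=1)=p^2/\delta>0.73>1-q^2 .
\]
The events $\Delta'$ and $\Delta$ are increasing, and neither they nor $J$ depend on $h$. So Theorem \ref{thm:harris} gives, under the same conditioning,
\[
 \PP(J=1)\geq p,\qquad \PP(I=J=1)\geq p\,\PP(I=1)>p^2 .
\]
Hence each of the four nontrivial increasing subsets of $\{0,1\}^2$ is at least as likely for $(I,J)$ as for two independent Bernoulli$(p)$ variables. By Theorem \ref{thm:strassen}, using extra randomness, we can choose $(I_0,J_0)\leq(I,J)$ so that $I_0$ and $J_0$ are independent Bernoulli$(p)$ variables given $\cG$ and the move. Mark $w_{i'}u$ if $J_0=1$. Mark $ut$ if $I_0=1$ and this edge belongs to the new path.

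In all cases (I1) holds for the new state.

\medskip
\noindent\emph{Step 4: verification of \textup{(I2)}.} Given $\cG$ and the move, the new marks are independent, with probabilities determined by the new state. They are therefore independent of the old marks given $\cF$ and the move. By Step 2, the law of the move depends on the old marks only through the last one. So, given the move, the old marks stay independent, and only the law of the last one can change.

The old last edge remains in the path only after a rejection or a single acceptance with $i=n$. The probability of such a move does not depend on its mark, with one exception: a rejection in type C. There the probabilities with and without a mark are in the ratio $(1-p^3):1$, and Bayes' formula turns $3/4$ into $\mu$, as required in type E. Lastly, if a single acceptance with $i=n$ is made in a full state, erase the mark of the old last edge with an independent coin, so as to lower its probability from $3/4$ to $p$. This gives (I2).

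\medskip
\noindent\emph{Step 5: verification of \textup{(I3)}.} Among the sites over the new region, only $y$ and $b$ of case (c) can have been involved in a question. They lie over $u$. The vertex $u$ is not in the new region after a double acceptance. Nor is it when $r\geq2$ and $i<n$, because Lemma \ref{lem:delete} then removes the contact $(w_n,u)$.

Suppose the move is a single acceptance and $u$ is in the new region. Either $\Delta$ was not asked about, or $\Delta=\Delta'$ occurred and $y$ is known to be open. In the latter case, thin $y$ so that it is open with probability $p$. Thus, after any acceptance, all sites over the new region are independent and open with probability $p$. If the new state is full and its last edge is marked, then $g=h$ was open and no other site was asked about. So the other sites over $t$ belong to the independent family as well.

Suppose the move is a rejection, in case (c), with $u$ in the new region. Then $y$ is the new site $x_{w_n}[t]$. Since $\Delta'$ implies that $y$ is open,
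\[
 \PP(y\text{ is closed}\mid\cG,\ \text{rejection})=\frac{q}{1-\delta_0}.
\]
By \eqref{eq:table} and \eqref{eq:succession}, this is at most the value of $a$ for the new type. If $\Delta=\Delta'\cup\Delta''$, the new type is E. Because $\Delta'$ and $\Delta''$ depend on disjoint sets of sites, $b$ is then independent of $y$ and closed with probability $q/(1-p^3)$. This is the second exception in (I3), and it is the only way in which type E with a marked last edge arises. After any other rejection, no site over the new region is affected. Rejections in types A and B involve no site over $w_n$, so the last assertion of (I3) persists.

In every case, the new site $x_{w_n}[t]$ is now closed with probability at most the new value of $a$. Thin it to obtain equality. This gives (I3).

The final assertion of the lemma is clear from Steps 1 and 3.
\end{proof}

\subsection{The planar comparison and the proof}\label{sec:finish}

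We evaluate \eqref{eq:reject}, using $p^2=0.2025$, $p^3=0.091125$ and the values of $\lambda$ from (I2):
\begin{equation}\label{eq:five}
\begin{aligned}
 \mathrm A:&\quad 0.908\,q=0.4994,\\
 \mathrm B:&\quad \frac{0.824\,q}{0.908}<0.4992,\\
 \mathrm C:&\quad \frac{q}{0.824}\,(1-p^2)\Bigl(1-\frac34p^3\Bigr)<0.4960,\\
 \mathrm D:&\quad \frac{q}{0.824}\,(0.908\,q+pq)<0.4986,\\
 \mathrm E:&\quad \frac{q}{1-p^2}\cdot\frac{\frac14\cdot0.908+\frac34q}{1-\frac34p^3}<0.4734 .
\end{aligned}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
In the initial state, set $x_{w_j}=je_1$. These sites form a path in $\Z^3$, so any edge of $\gamma$ may be marked. Mark the edges independently with probability $p$. Thin $x_{w_0}[t]$ so that it is closed with probability $q/0.908$. Then (I1)--(I3) hold, and we apply Lemma \ref{lem:step} repeatedly.

By \eqref{eq:five}, the moves satisfy the hypothesis of Lemma \ref{lem:criterion} with $\rho=0.4994$. Hence, with positive probability, infinitely many sites are reached and the only initial sites ever used are $0$, $-e_1$ and $-2e_1$. On this event, every reached site that is not initial is joined, by a path that is open in the original configuration, to a neighbor of one of these three sites. One of these finitely many neighbors therefore lies in an infinite open cluster. By translation invariance, $\theta(9/20,3)>0$.
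\end{proof}

\appendix
\section{Three standard results}\label{app}

\noindent
The first result is the half-plane form of the theorem that site percolation on $\T$ has critical probability $1/2$. It follows in the usual way from the exponential decay of closed clusters above $1/2$; see \cite{Ke} or \cite[Chapter 5]{BR}.

\begin{theorem}[Half-plane percolation]\label{thm:halfplane}
Consider site percolation on $\T$ with density greater than $1/2$. With positive probability, a given vertex of the half-plane $\HH$ is the first vertex of an infinite self-avoiding open path in $\HH$.
\end{theorem}

\begin{theorem}[Harris \cite{Ha}]\label{thm:harris}
Under a product measure on $\{0,1\}^N$, any two increasing events $A$ and $B$ satisfy $\PP(A\cap B)\geq\PP(A)\PP(B)$.
\end{theorem}

\begin{theorem}[Strassen \cite{St}]\label{thm:strassen}
Let $\nu$ and $\nu'$ be probability measures on a finite partially ordered set, with $\nu(U)\leq\nu'(U)$ for every increasing set $U$. Then there are random elements $X\leq X'$ with laws $\nu$ and $\nu'$.
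\end{theorem}

\end{document}
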